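\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\ts}{ts}
\DeclareMathOperator{\dv}{div}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\ok}{\mathrm{ok}}
\newcommand{\searchprob}[3]{\begin{center}\fbox{\begin{minipage}{0.94\linewidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Goal:} #3\end{minipage}}\end{center}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cl}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{On approximating the gonality of tropical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{gonality} of a tropical curve is the least degree of a divisor of positive rank. It bounds from below the gonality of every algebraic curve that degenerates to the tropical one. Computing it is known to be APX-hard, which leaves room even for a constant-factor approximation.

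B\'erczi, Hoang, and T\'othm\'er\'esz showed that the rank of a \emph{given} divisor is hard to approximate by simulating Target Set Selection with chip-firing. We carry out such a simulation for gonality, where no divisor is given and every chip has to be paid for.

We prove that, unless $P=NP$, the gonality of a metric graph with $n$ vertices and edge lengths given in binary cannot be approximated to within a factor of $O(n^{1/3-\varepsilon})$ for any $\varepsilon>0$. For trivalent curves of genus $g$, the same holds with a factor of $O(g^{1/5-\varepsilon})$. The best achievable ratio is therefore $g^{\Theta(1)}$.
\end{abstract}

\section{Introduction}

The Riemann--Roch theory of graphs due to Baker and Norine~\cite{BN} was extended to metric graphs, also called tropical curves, by Gathmann and Kerber~\cite{GK} and by Mikhalkin and Zharkov~\cite{MZ}. A basic invariant of this theory is the (divisorial) gonality: the fewest chips that can be placed so that chip-firing can bring a chip to any prescribed point. By Baker's specialization lemma~\cite{Baker}, it gives lower bounds on the gonality of algebraic curves. It is also an upper bound on treewidth~\cite{DG}. Bodlaender, van der Wegen, and van der Zanden~\cite{BWZ} asked how well divisorial gonality can be approximated. They posed the question for finite graphs, and we study it for tropical curves.

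\paragraph{Previous work}

On the algorithmic side, finite graphs of gonality two can be recognized in quasilinear time~\cite{BBCW}, and for every fixed $k$ one can decide in polynomial time whether a finite graph has gonality at most $k$, see~\cite{GSW}. A tropical curve of genus $g$ has gonality at most $(g+3)/2$~\cite{Baker}, so a ratio of $O(g)$ is trivial to achieve.

As for lower bounds, Gijswijt, Smit, and van der Wegen~\cite{GSW} proved that the gonality of finite graphs is NP-hard and APX-hard. For metric graphs, NP-hardness appears in~\cite{DSW,EEH}, and APX-hardness was shown by Morrison and Tolley~\cite{MT}. We know of no stronger published bound. Bonnet~\cite{Bonnet} recently ruled out every constant ratio for treewidth. This does not by itself apply to gonality, which is unbounded already on graphs of treewidth two~\cite{Hendrey}.

Much more is known about the rank of a given divisor. B\'erczi, Hoang, and T\'othm\'er\'esz~\cite{BHT} encoded the activation process of Target Set Selection as a chip-firing game, with bundles of parallel edges controlling the direction in which activation spreads. They obtained a hardness factor of $O(2^{\log^{1-\varepsilon}n})$ unless $P=NP$, and a polynomial factor under the Planted Dense Subgraph Conjecture.

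\paragraph{Our results}

We show that, unless $P=NP$, the gonality of a tropical curve cannot be approximated to within a factor of $O(n^{1/3-\varepsilon})$, where $n$ is the number of vertices. For trivalent curves of genus $g$ we rule out a factor of $O(g^{1/5-\varepsilon})$. Hence the best polynomial-time ratio is $g^{\Theta(1)}$. The proof needs neither an average-case conjecture nor the PCP theorem. We do not determine the optimal exponent. The edge lengths are written in binary, and our argument needs this (Remark~\ref{rem:limits}).

Our starting point is the idea of~\cite{BHT} that a few well-placed chips can act as a target set. In the rank problem, the many chips that drive the simulation are part of the input. For gonality they count towards the objective, and a solution may put them anywhere. We overcome this in two steps. First, the driving chips form one mobile pool that serves many copies of the instance in turn, so their cost becomes negligible. Second, a gate reads its arguments and reports its value at different vertices, and the pool can supply only the reporting vertex. These vertices are forced to fire together by the blocking bundles of~\cite{GSW}.

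\medskip
Section~\ref{sec:prelim} collects the definitions and tools. The two reductions and the resulting bounds are in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic notation}

We write $[N]=\{1,\dots,N\}$. A \emph{tropical curve} $\Gamma$ is the metric space obtained from a connected loopless multigraph $(V,E)$, its \emph{model}, by giving each edge a positive length. Its \emph{genus} is $|E|-|V|+1$. It is \emph{trivalent} if every point has valence two or three. The interior of an edge $e$ is denoted by $e^\circ$.

\paragraph{Chip-firing on tropical curves}

A \emph{divisor} $D$ assigns an integer number of \emph{chips} to each point of $\Gamma$, and is nonzero at finitely many points. We write $D(X)$ for the number of chips on a set $X$, and $\deg D=D(\Gamma)$. The divisor is \emph{effective} if $D\ge0$.

A \emph{rational function} is a continuous $f:\Gamma\to\mathbb{R}$ with finitely many linear pieces, all of integer slope. The divisor $\dv f$ assigns to each point the sum of the outgoing slopes of $f$. The divisors $D$ and $D+\dv f$ are \emph{equivalent}. It helps to think of $f$ as a height function along which chips flow downhill.

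A divisor \emph{reaches} a point $p$ if it is equivalent to an effective divisor with a chip on $p$. It has \emph{positive rank} if it reaches every point. The \emph{gonality} $\gon(\Gamma)$ is the least degree of such a divisor. Chips move freely along cut edges, and contracting a cut edge does not change the gonality.

\searchprob{Tropical Gonality}{A model of a tropical curve $\Gamma$, with rational lengths in binary.}{Compute $\gon(\Gamma)$.}

We use three known results. The first is \cite[Theorem 1.6]{Luo}, the second follows from the Riemann--Roch theorem~\cite{GK,MZ}, and the third is a special case of \cite[Theorem 1.1]{CDPR}.

\begin{prop}[Luo]\label{prop:luo}
A divisor that reaches every vertex of a loopless model has positive rank.
\end{prop}

\begin{prop}[Gathmann and Kerber; Mikhalkin and Zharkov]\label{prop:rr}
On a curve of genus $g$, every divisor of degree at least $g+1$ has positive rank.
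\end{prop}

\begin{prop}[Cools, Draisma, Payne, and Robeva]\label{prop:chain}
Consider a chain of $2N$ cycles, each formed by two parallel edges of lengths $1$ and $4N$, where consecutive cycles share a vertex. Its gonality is at least $N+1$.
\end{prop}

For an edge $e$ of length $\ell$ with ends $p$ and $p'$, we call
\[\left\lfloor \frac{f(p')-f(p)}{\ell}\right\rfloor\]
the \emph{gain} of $e$ at $p$. The following facts are standard, and we include the short proofs.

\begin{prop}\label{prop:basic}
\begin{enumerate}
\item[(a)] Any two values at the ends of an edge $e$ extend to a rational function $f$ on $e$ such that $\dv f\ge0$ on $e^\circ$ and the outgoing slope at each end equals the gain there.
\item[(b)] If $D$ and $D+\dv f$ are effective, then the outgoing slope of $f$ along $e$ at an end $p$ is at most $D(e^\circ)$ plus the gain of $e$ at $p$.
\item[(c)] Let $D$ and $D+\dv f$ be effective, and let $c$ not be the value of $f$ at a vertex or a breakpoint. Then the absolute slopes of $f$ at the points of $f^{-1}(c)$ sum to at most $\deg D$. In particular, every slope is at most $\deg D$ in absolute value.
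\item[(d)] Let $B$ be a divisor on a metric tree and let $p$ be a point. There is a rational function $\psi$ with $B+\dv\psi=(\deg B)\,p$. Its absolute slope on a segment is the absolute value of the number of chips of $B$ that the segment separates from $p$.
\end{enumerate}
\end{prop}
\begin{proof}
For (a), let $\sigma$ be the gain at $p$. Leave $p$ with slope $\sigma$, and change to slope $\sigma+1$ for the last $f(p')-f(p)-\sigma\ell$ units of length.

For (b), the slope can decrease along $e$ by at most $D(e^\circ)$ in total. If it starts at $\sigma$, then $f(p')-f(p)\ge(\sigma-D(e^\circ))\ell$.

For (c), the sum in question is $-(\dv f)(U)$ for $U=\{f>c\}$, and this is at most $D(U)$.

For (d), let $\psi$ descend towards $p$ on each segment, at a rate equal to the number of chips that the segment separates from $p$.
\end{proof}

\paragraph{Target Set Selection in circuits}

In Target Set Selection~\cite{KKT}, a vertex becomes active once enough of its neighbors are active, and one looks for the fewest seeds that activate all vertices. We work with an acyclic version.

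A \emph{circuit} is a sequence of gates $1,\dots,N$, some of which are marked as \emph{outputs}. Each gate is the constant $0$, the constant $1$, or the AND or the OR of two earlier gates. Given a set $S\subseteq[N]$ of \emph{seeds}, we evaluate the gates in order, except that every seed is set to $1$. Gates with value $1$ are \emph{active}. We call $S$ a \emph{target set} if all outputs are active. The minimum size of a target set of a circuit $C$ is denoted by $\ts(C)$.

\searchprob{Circuit-TSS}{A circuit $C$ with a set of outputs.}{Compute $\ts(C)$.}

The usual problem becomes a special case when its rounds are unrolled. Its published hardness factors are subpolynomial under $P\ne NP$~\cite{Chen} and polynomial only under a stronger conjecture~\cite{CNW}. We therefore derive the gap that we need directly from 3SAT.

\section{Hardness of approximating the gonality}\label{sec:main}

The argument has two steps. Section~\ref{sec:red1} produces circuits with a nearly linear gap in $\ts(C)$, and serves only as a tool. Section~\ref{sec:red2} turns a circuit with $N$ gates into a tropical curve whose gonality is about $N^2\ts(C)$. The two are combined in Theorem~\ref{thm:main}.

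\subsection{Reduction of 3SAT to \textsc{Circuit-TSS}}\label{sec:red1}

We encode assignments so that a small set of seeds contains only a few encodings, and we let the circuit examine all of these. Encodings of this kind were used by Umans~\cite{Umans} for a variant of Minimum Monotone Satisfying Assignment. Growing a short list of candidates prefix by prefix is familiar from streaming algorithms, see~\cite{CM}.

Fix an integer $t\ge6$. Let $\varphi$ be a 3-CNF formula with $\nu\ge t$ variables, at least one clause, and no repeated clause. Choose a prime $q$ with $\nu^t\le q\le2\nu^t$, and a generator $\gamma$ of $\F_q^*$. We identify a string $u\in\{0,1\}^i$, where $i\le\nu$, with the polynomial $u(Y)=\sum_j u_jY^{j-1}$ over $\F_q$. The \emph{windows} of $u$ are the vectors
\[\bigl(u(y),u(\gamma y),\dots,u(\gamma^{t-1}y)\bigr)\in\F_q^t,\qquad y\in\F_q.\]
The next claim and its proof follow the analysis of folded Reed--Solomon codes by Guruswami and Rudra~\cite{GR}, see also~\cite{GUV}.

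\begin{cl}\label{cl:list}
If $L\subseteq\F_q^t$ and $|L|<q^{t-3}$, then fewer than $q^t$ polynomials of degree less than $\nu$ have all their windows in $L$.
\end{cl}
\begin{proof}
Let $d=\lfloor q/(t\nu)\rfloor$. Then $d\ge q/\nu^3$, and so $d^t\ge q^{t-3}>|L|$. Hence some nonzero $R\in\F_q[Z_1,\dots,Z_t]$, of degree less than $d$ in each variable, vanishes on $L$. Suppose that all windows of $u$ are in $L$. The polynomial $R(u(Y),\dots,u(\gamma^{t-1}Y))$ has degree less than $td\nu\le q$ and vanishes on $\F_q$, so it is zero.

Let $\alpha$ be a root of $Y^{q-1}-\gamma$ in the algebraic closure of $\F_q$. We have $\alpha^{q^j}=\gamma^j\alpha$ for all $j$. Thus $\alpha$ has $q-1\ge\nu$ distinct conjugates, and $u$ is determined by $u(\alpha)$. Since $u(\gamma^j\alpha)=u(\alpha)^{q^j}$, the element $u(\alpha)$ is a root of $R(Z,Z^q,\dots,Z^{q^{t-1}})$. As $d\le q$, distinct monomials of $R$ give distinct powers of $Z$, so this polynomial is nonzero and has degree less than $q^t$.
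\end{proof}

We first construct a monotone circuit $C_0$ with one output and with input variables $x_{i,c}$, for $i\in[\nu]$ and $c\in\F_q^t$. Let $X$ be the set of inputs with value $1$. It defines sets of candidates by $P_0=\{\text{empty string}\}$ and
\[U_i=P_{i-1}\times\{0,1\},\qquad P_i=\{u\in U_i\mid x_{i,c}\in X\text{ for every window $c$ of $u$}\}.\]

Let $\tau=4t+2$. A \emph{probe} is one of the following $\tau\times\nu$ matrices over $\F_q$. Strings and values are padded with zeros where necessary.
\begin{itemize}
\item For $z\in\F_q^\tau$, the probe $A_z$ maps $u$ to $(u(z_1),\dots,u(z_\tau))$.
\item For $y\in\F_q$, the probe $B_y$ maps $u$ to its window at $y$.
\item For each clause $j$, the probe $Q_j$ maps $u$ to the values of the three variables of that clause.
\end{itemize}
A \emph{statement} is a pair $\kappa=(A,a)$, where $A$ is a probe and $a\in\F_q^\tau$. A string $u$ \emph{satisfies} it if $Au=a$. Write $\kappa^i=(A,a-Ae_i)$, where $e_i$ is the $i$th unit vector.

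For all statements $\kappa$ and $\kappa'$, let $\ok_0(\kappa,\kappa')$ be the constant telling whether the empty string satisfies both. For $i\in[\nu]$, define
\begin{align*}
\ext_i(\kappa,\kappa')&=\ok_{i-1}(\kappa,\kappa')\vee\ok_{i-1}(\kappa^i,\kappa'^{\,i}),\\
\ok_i(\kappa,\kappa')&=\bigwedge_{z\in\F_q^\tau}\ \bigvee_{a\in\F_q^\tau}\Bigl[\ext_i\bigl((A_z,a),\kappa\bigr)\wedge\ext_i\bigl((A_z,a),\kappa'\bigr)\\
&\hspace{6em}\wedge\bigwedge_{y\in\F_q}\ \bigvee_{c\in\F_q^t}\Bigl(\ext_i\bigl((A_z,a),(B_y,c)\bigr)\wedge x_{i,c}\Bigr)\Bigr].
\end{align*}
The output of $C_0$ is
\[\bigwedge_{z\in\F_q^\tau}\ \bigvee_{a\in\F_q^\tau}\ \bigwedge_j\ \bigvee_{c\text{ satisfying clause }j}\ok_\nu\bigl((A_z,a),(Q_j,c)\bigr).\]
Written with binary gates, $C_0$ has at most $q^{b}$ gates, where $b$ depends only on $t$.

\begin{cl}\label{cl:base}
If $\varphi$ is satisfiable, then $C_0$ accepts some $X$ with $|X|\le q^2$. If $C_0$ accepts some $X$ with $|X|<q^{t-3}$, then $\varphi$ is satisfiable.
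\end{cl}
\begin{proof}
For every $X$, induction on $i$ shows the following. If some $u\in U_i$ satisfies $\kappa$ and $\kappa'$, then $\ext_i(\kappa,\kappa')=1$. If moreover $u\in P_i$, then $\ok_i(\kappa,\kappa')=1$, as one sees by taking $a=A_zu$ and $c=B_yu$.

Given a satisfying assignment, let $X$ consist of the inputs $x_{i,c}$ such that $c$ is a window of its prefix of length $i$. Then $|X|\le\nu q\le q^2$. The assignment belongs to $P_\nu$, and so $C_0$ accepts $X$.

Now let $|X|<q^{t-3}$. By Claim~\ref{cl:list}, we have $|U_i|\le2q^t$ for all $i$. Two distinct strings of $U_i$ have the same image under a random $A_z$ with probability at most $(\nu/q)^\tau\le q^{-2t-1}$. There are fewer than $2q^{2t}$ pairs, so for each $i$ some $A_z$ is injective on $U_i$.

We prove by induction that if $\ext_i(\kappa,\kappa')=1$, then some string of $U_i$ satisfies $\kappa$ and $\kappa'$, and that the same holds for $\ok_i$ and $P_i$. The step from $\ok_{i-1}$ to $\ext_i$ is immediate. Suppose that $\ok_i(\kappa,\kappa')=1$. Take $z$ with $A_z$ injective on $U_i$, and take $a$ for which the bracket is true. Every true $\ext_i$ term in the bracket is witnessed by a string $u\in U_i$ with $A_zu=a$, hence by one and the same string. This string satisfies $\kappa$ and $\kappa'$, and $x_{i,c}\in X$ for each of its windows $c$. Thus it lies in $P_i$.

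Finally, if the output is $1$, then the same argument with $A_z$ injective on $U_\nu$ gives one string that satisfies all clauses.
\end{proof}

In {\sc Circuit-TSS} any gate may be seeded, including the output of $C_0$. We protect against this by a replicated form of the self-composition of Alekhnovich, Buss, Moran, and Pitassi~\cite{ABMP}.

Add unused inputs so that $C_0$ has exactly $m=q^{t+1}$ inputs, indexed by $[m]$. Fix $k>b$, depending only on $t$, such that $k+1\le2^{k-b}$. For each $w\in[m]^k$, let $y_0(w)$ be a constant $0$ gate. For each $j\in[k]$ and $w\in[m]^k$, let $y_j(w)$ be the output of a new copy of $C_0$ whose $i$th input is
\[y_{j-1}(w_1,\dots,w_{j-1},i,w_{j+1},\dots,w_k).\]
Let $C$ be the resulting circuit, with outputs $y_k(w)$ for $w\in[m]^k$. With $Q=q^k$, it has
\[N\le m^k(1+kq^b)\le Q^{t+2}\]
gates, and it can be constructed in polynomial time.

\begin{cl}\label{cl:gap}
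If $\varphi$ is satisfiable, then $\ts(C)\le Q^2$. Otherwise, $\ts(C)\ge Q^{t-3}$.
\end{cl}
\begin{proof}
Suppose that $C_0$ accepts $X\subseteq[m]$ with $|X|\le q^2$, and seed $y_0(w)$ for all $w\in X^k$. By induction on $j$, the gate $y_j(w)$ is active whenever $w_{j+1},\dots,w_k\in X$. Hence all outputs are active.

Suppose that $\varphi$ is unsatisfiable, and let $S$ be a target set. A seed inside a copy of $C_0$ can be replaced by the output of that copy, so we may assume that all seeds have the form $y_j(w)$. Let $s_j$ and $a_j$ be the numbers of seeded and of active gates of this form at level $j$.

If $y_j(w)$ is active but not seeded, then by Claim~\ref{cl:base} the line through $w$ in direction $j$ contains at least $q^{t-3}$ points that are active at level $j-1$. There are at most $a_{j-1}/q^{t-3}$ such lines, each with $m$ points. Therefore $a_j\le s_j+q^4a_{j-1}$. Since $a_0=s_0$, we get $m^k=a_k\le q^{4k}|S|$, that is, $|S|\ge Q^{t-3}$.
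\end{proof}

\subsection{Reduction of \textsc{Circuit-TSS} to \textsc{Tropical Gonality}}\label{sec:red2}

Let $C$ be any circuit with gates $1,\dots,N$. We construct two curves, $\Gamma_0$ with few vertices and $\Gamma_1$ with small valences, such that
\[N^2\ts(C)\le\gon(\Gamma)\le N^2\bigl(2\ts(C)+50\bigr)\qquad\text{for }\Gamma\in\{\Gamma_0,\Gamma_1\}.\]

We treat the index $0$ as an extra gate that is never active. Each gate $i\in[N]$ gets a family of \emph{conditions}:
\begin{itemize}
\item the constant $0$ has the single condition $\{0\}$;
\item the constant $1$ has no condition;
\item the OR of $x$ and $y$ has the single condition $\{x,y\}$;
\item the AND of $x$ and $y$ has the conditions $\{x\}$ and $\{y\}$.
\end{itemize}
Thus $i$ is active if and only if it is a seed or each of its conditions contains an active gate.

We start with one \emph{module}. It has a \emph{hub} $h$, a \emph{writer} $w_i$ for each $0\le i\le N$, a \emph{reader} $r_{i,K}$ for each condition $K$ of each gate $i$, and a \emph{checker} $c_o$ for each output $o$. Let $\ell_i=4^{N-i}$ for $0\le i\le N$. The vertices are joined by three kinds of bundles of parallel edges.
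\begin{itemize}
\item \emph{Ties.} Each reader $r_{i,K}$ is joined to $w_i$, and each checker is joined to $w_0$, by $N^3$ edges of length $1$.
\item \emph{Signal edges.} For each $x\in K$, the writer $w_x$ is joined to $r_{i,K}$ by $N$ edges of length $\ell_x$. For each output $o$, the writer $w_o$ is joined to $c_o$ by $N$ edges of length $\ell_o$.
\item \emph{Supply edges.} The hub is joined to $w_i$ by $2d_i+1$ edges of length $\ell_0$, where $d_i$ is the number of signal edges at $w_i$.
\end{itemize}
A module has at most $8N$ bundles, at most $3N^2$ signal edges, and at most $8N^2$ supply edges.

Let $\Delta$ be the chain of Proposition~\ref{prop:chain}, with a cut edge inserted between any two consecutive cycles and with a pendant edge added at one end of the chain. The leaf of the pendant edge is the \emph{root}. The curve $\Delta$ has genus $2N$, gonality at least $N+1$, and maximum valence three. For each output $o$, we complete the module by gluing the root of a copy $\Delta_o$ of $\Delta$ to $c_o$.

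The curve $\Gamma_0$ consists of $N$ modules and a \emph{central path} on $N$ vertices, whose $j$th vertex is joined to the hub of the $j$th module by a \emph{bridge}. Edges whose lengths have not been specified have length $1$.

The intended meaning is that gate $i$ is active if $w_i$ lies higher than $w_0$. The ties keep $w_i$ level with the readers of $i$. A reader can be lifted only with chips of its own or with chips flowing down from a higher writer. The chain $\Delta_o$ needs many chips, and these flow to $c_o$ only if $w_o$ is lifted.

To obtain $\Gamma_1$, replace each hub, writer, reader, and checker $v$ by a path, the \emph{spine} of $v$. The spine has one node for each bundle at $v$. A hub has one further node, where its bridge is attached, and a checker has one further node, where its chain is attached. Consider a bundle of $\mu$ edges, and let $p_0$ and $p'_0$ be its nodes on the two spines. Attach new paths $p_0p_1\dots p_\mu$ and $p'_0p'_1\dots p'_\mu$, called \emph{rails}, and let the $j$th edge of the bundle join $p_j$ to $p'_j$. All edges of spines and rails get the same length, chosen so that their total length is
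\[\lambda=\frac{1}{2000N^4}.\]
Every point of $\Gamma_1$ has valence at most three.

Let $T_v$ be the tree formed by the spine of $v$ and the rails attached to it. In $\Gamma_0$ we regard the whole of $T_v$ as the single point $v$. With this convention, the next two proofs apply to both curves.

\begin{cl}\label{cl:upper}
$\gon(\Gamma)\le N^2(2\ts(C)+50)$.
\end{cl}
\begin{proof}
Let $S$ be a minimum target set. We define a divisor $D$ as follows. Put a \emph{pool} of $32N^2$ chips on the central path. In every module, put one chip on each spine node, which takes at most $18N$ chips. In every module, also put $N|K|$ chips on a spine node of $r_{i,K}$ for each $i\in S$ and each condition $K$ of $i$. Then
\[\deg D\le32N^2+N(18N+2N|S|)=N^2(2|S|+50).\]
By Proposition~\ref{prop:luo}, it is enough to reach all vertices.

The pool reaches the central path, and the spine nodes already hold chips. Consider the rail vertices $p_j$ and $p'_j$ of a bundle. Take the function that is zero outside this bundle and its rails, descends with slope $1$ from $p_0$ to $p_j$ and from $p'_0$ to $p'_j$, and is constant on the rest of the rails and on each edge of the bundle. It moves the chips on $p_0$ and $p'_0$ to $p_j$ and $p'_j$.

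It remains to reach the chains. Fix a module and move the pool across its bridge to the spine of its hub. We keep the name $D$ for the resulting divisor. We will find an equivalent effective divisor with at least $2N+1$ chips on the root of each $\Delta_o$ in this module. This suffices by Proposition~\ref{prop:rr}, because a function on $\Delta_o$ extends to the rest of $\Gamma$ as a constant.

Activity is understood with respect to $S$. Give the hub the height $\eta(h)=3\ell_0$. Give the writer and the readers of each active gate $i$ the height $3\ell_i$. All other writers and readers, and all checkers, get height $0$. To each end of each bundle edge we assign a \emph{quota} according to the following table.
\begin{center}
\begin{tabular}{llr}
edge & end & quota\\\hline
supply & hub & $-4$\\
supply & writer of an active gate & $2$\\
signal & writer of an active gate & $-4$\\
signal & checker & $2$\\
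signal from $w_x$, $x$ active & reader of an active gate & $1$\\
signal from $w_x$, $x$ inactive & reader of an active gate & $-1$\\
\multicolumn{2}{l}{all other ends} & $0$
\end{tabular}
\end{center}
Let $B_v$ be the divisor on $T_v$ obtained from $D$ by adding each quota at the corresponding end. Its degree is nonnegative in every case:
\begin{itemize}
\item at the hub, the pool covers the at most $8N^2$ supply edges;
\item at the writer of an active gate $i$, the quotas sum to $2(2d_i+1)-4d_i>0$;
\item at a reader $r_{i,K}$ of an active gate $i\notin S$, the set $K$ contains an active gate and $|K|\le2$, so the quotas have a nonnegative sum;
\item at a reader $r_{i,K}$ with $i\in S$, the $N|K|$ additional chips cover the quotas;
\item at the writer and the readers of an inactive gate, all quotas are zero;
\item at a checker, $\deg B_v\ge2N+1$.
\end{itemize}

For the writers and readers of inactive gates, including $w_0$, put $\psi_v=0$. For every other $v$, use Proposition~\ref{prop:basic}(d) to choose $\psi_v$ on $T_v$ that collects $B_v$ on a spine node. For a checker, we take this node to be the root of its chain. In all cases $B_v+\dv\psi_v$ is effective.

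Since $\sum_p|B_v(p)|\le96N^2$, each $\psi_v$ varies by at most $96N^2\lambda<1/20$. It is constant on the rails of ties, as $B_v$ vanishes on these rails outside the spine. By adding constants, we make $\psi_v$ vanish somewhere on $T_v$ when $v$ is the hub or a writer. Each reader or checker has exactly one tie, so we can then shift its function to agree with that of the writer on the rails of this tie. The zero functions are not changed by this, and now $|\psi_v|<1/10$ for all $v$.

Set $f=\eta(v)+\psi_v$ on $T_v$. Extend $f$ over the bundle edges by Proposition~\ref{prop:basic}(a), and by constants over the chains and outside the module. We check that every gain is at least the corresponding quota.
\begin{itemize}
\item A tie edge has equal values at its ends, so both gains are $0$.
\item At the writer or a reader of an inactive gate, $f$ is exactly $0$. At the other end of any supply or signal edge there, $f$ is nonnegative. (No checker is such an end, because all outputs are active.) The gain is therefore nonnegative.
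\item In the remaining cases, the difference of $f$ along the edge is within $1/5$ of the difference of $\eta$. We use that $\ell_x\ge4$ and $3\ell_i\le\frac34\ell_x$ whenever $x<i$. In the order of the table, the value at the other end minus the value at the given end, divided by the length of the edge, is at least
\[-3-\tfrac15,\qquad \tfrac94-\tfrac1{20},\qquad -3-\tfrac15,\qquad 3-\tfrac15,\qquad \tfrac94-\tfrac1{20},\qquad -\tfrac34-\tfrac1{20}.\]
The floors of these numbers are at least the quotas.
\end{itemize}
Consequently $D+\dv f\ge B_v+\dv\psi_v$ on each $T_v$. Hence $D+\dv f$ is effective, and it has at least $2N+1$ chips on the root of each chain of the module.
\end{proof}

\begin{cl}\label{cl:lower}
$\gon(\Gamma)\ge N^2\ts(C)$.
\end{cl}
\begin{proof}
Suppose that $D$ is an effective divisor of positive rank with $\deg D<N^2\ts(C)$. In particular, $\deg D<N^3$. Fix a module that holds fewer than $N\ts(C)$ chips.

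For a reader or a checker $v$, let $T_v^+$ be $T_v$, together with the chain if $v$ is a checker. The \emph{territory} of $v$ consists of $T_v^+$ and the interiors of all bundle edges at $v$. Every bundle has a writer at one end, so the territories are pairwise disjoint. Let $S$ be the set of gates $i$ for which the territory of some reader of $i$, or of the checker $c_i$, holds at least $N$ chips. Then $|S|<\ts(C)$, so some output $o$ is inactive with respect to $S$.

We first show that some effective divisor equivalent to $D$ has at least $N+1$ chips on $\Delta_o$. Among these divisors, choose $D'$ with $D'(\Delta_o)$ as large as possible. For any point $p\in\Delta_o$, there is an effective divisor $D''=D'+\dv\phi$ with a chip on $p$. On $\Delta_o$, the divisors $D''$ and $D'+\dv(\phi|_{\Delta_o})$ differ only at the root, where the former has $D''(\Delta_o)-D'(\Delta_o)\le0$ additional chips. Hence the restriction of $D'$ reaches $p$ within $\Delta_o$. It thus has positive rank on $\Delta_o$, and $D'(\Delta_o)\ge N+1$.

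Write $D'=D+\dv f$. The sum of $\dv f$ over $T_v^+$ is the sum of the outgoing slopes along the bundle edges at $v$. So Proposition~\ref{prop:basic}(b) gives, for every reader or checker $v$,
\begin{equation}\label{eq:star}
0\le D'(T_v^+)\le D(\text{territory of }v)+\sum_{e\text{ bundle edge at }v}(\text{gain of $e$ at its end in }T_v).
\end{equation}

By Proposition~\ref{prop:basic}(c), $f$ varies by at most $\theta=N^3\lambda=1/(2000N)$ on each tree $T_v$. If $u$ and $v$ are tied, then the intervals $f(T_u)$ and $f(T_v)$ intersect. Otherwise all $N^3>\deg D$ edges of the tie would cross every level between them, contrary to Proposition~\ref{prop:basic}(c). Thus $f$ varies by at most $2\theta<1$ on $T_u\cup T_v$, and no tie edge has a positive gain.

Add a constant to $f$ so that its maximum on $T_{w_0}$ is $0$. We show by induction that
\begin{equation}\label{eq:low}
f\le2i\theta\ \text{ on }T_{w_i}\qquad\text{for every inactive gate }i.
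\end{equation}
This holds for $i=0$. An inactive gate $i\ge1$ is not in $S$, and it has a condition $K$ all of whose members are inactive and smaller than $i$. Let $v=r_{i,K}$. If $f>2(i-1)\theta$ everywhere on $T_v$, then each of the at least $N$ signal edges at $v$ has gain at most $-1$ there. By~\eqref{eq:star}, the territory of $v$ would then hold at least $N$ chips, contradicting $i\notin S$. So $f\le2(i-1)\theta$ at some point of $T_v$, and the tie between $v$ and $w_i$ gives~\eqref{eq:low}.

Finally, consider the checker $c_o$. Its tie to $w_0$ gives $f\ge-2\theta$ on $T_{c_o}$, while $f\le2N\theta$ on $T_{w_o}$ by~\eqref{eq:low}. Since $(2N+2)\theta<1\le\ell_o$, no signal edge has a positive gain at $c_o$. As $o\notin S$, inequality~\eqref{eq:star} yields $D'(\Delta_o)<N$. This contradicts $D'(\Delta_o)\ge N+1$.
\end{proof}

A module of $\Gamma_0$ has $O(N^2)$ vertices and $O(N^4)$ edges. Hence $\Gamma_0$ has $O(N^3)$ vertices, and both curves have genus $O(N^5)$. Every length can be written with $O(N)$ bits, so the construction takes polynomial time.

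\subsection{Lower bounds}

Composing the two reductions gives the main result.

\begin{thm}\label{thm:main}
Let $\varepsilon>0$. Unless $P=NP$, {\sc Tropical Gonality} cannot be approximated in polynomial time to within a factor of $O(n^{1/3-\varepsilon})$, where $n$ is the number of vertices of the model. Under the same assumption, it cannot be approximated to within a factor of $O(g^{1/5-\varepsilon})$ on trivalent curves of genus $g$.
\end{thm}
\begin{proof}
Given a 3-CNF formula $\varphi$, construct the circuit $C$ of Section~\ref{sec:red1}, and from it the curves $\Gamma_0$ and $\Gamma_1$ of Section~\ref{sec:red2}. By Claims~\ref{cl:gap}, \ref{cl:upper}, and~\ref{cl:lower}, both curves have gonality at most $52N^2Q^2$ if $\varphi$ is satisfiable, and at least $N^2Q^{t-3}$ otherwise. An approximation with ratio less than $Q^{t-5}/52$ would therefore decide 3SAT.

The curve $\Gamma_0$ has $n=O(Q^{3(t+2)})$ vertices, and $\Gamma_1$ has genus $g=O(Q^{5(t+2)})$. Repeatedly contracting leaf edges makes $\Gamma_1$ trivalent without changing its genus or gonality. Choose the constant $t$ so that $(t-5)/(t+2)>1-\varepsilon$. Then both $n^{1/3-\varepsilon}$ and $g^{1/5-\varepsilon}$ are $o(Q^{t-5})$. Since $Q$ tends to infinity with the number of variables of $\varphi$, the theorem follows.
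\end{proof}

\begin{rem}
The $r$th gonality $\gon_r(\Gamma)$ is the least degree of a divisor $D$ such that $D-B$ is equivalent to an effective divisor for every effective $B$ of degree $r$. If $D$ has positive rank, then $rD$ has this property, so $\gon(\Gamma)\le\gon_r(\Gamma)\le r\gon(\Gamma)$. Theorem~\ref{thm:main} therefore holds for $\gon_r$ for every fixed $r\ge1$. This strengthens the APX-hardness proved for metric graphs in~\cite{MT}.
\end{rem}

\begin{rem}\label{rem:limits}
The heights in Claim~\ref{cl:upper} drop by a constant factor from one gate to the next, which is why the edge lengths are exponential. Subdividing the edges into unit pieces would give a finite graph of exponential size. Theorem~\ref{thm:main} thus gives no polynomial hardness factor for finite graphs listed edge by edge. For trivalent tropical curves, we leave open where between $1/5$ and $1$ the optimal exponent of the genus lies.
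\end{rem}

\end{document}
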